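\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathfrak{X}_n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Strictly singular operators in weak Hilbert spaces]{Strictly singular operators on the subspaces and quotients of a weak Hilbert space}
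\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46B06, 46B45, 47B01}
\keywords{Strictly singular operators, weak Hilbert spaces, saturation under constraints}

\begin{abstract}
For each $n\in\N$ we construct a weak Hilbert space $\X$ of type 2 with an unconditional basis and the following property. On every infinite dimensional subspace and every infinite dimensional quotient of $\X$ or of $\X^*$, all products of $n+1$ strictly singular operators are compact, while some strictly singular operator has a non-compact $n$th power. This strengthens a theorem of Argyros, Beanland and Motakis, which concerns the subspaces of a space with trivial type and cotype. We also show that the property does not pass to the subspaces of quotients of $\X$.
\end{abstract}

\maketitle

\section*{Introduction}

If $X$ is a Hilbert space, the ideal $\cS(X)$ of strictly singular operators equals the ideal $\mathcal K(X)$ of compact ones. In other spaces the gap between the two can be measured by the least number of strictly singular factors that forces a product to be compact. By a theorem of V. Milman \cite{M} this number is two for $L_p$, $p\neq2$. Every finite value occurs, for instance in M. Tarbard's spaces \cite{Ta} and in the direct sums studied by N. J. Laustsen and H. Wirzenius \cite{LW}. It is much harder to prescribe the value on all subspaces at once. S. A. Argyros, K. Beanland and P. Motakis \cite{ABM} achieved this with a reflexive space $\mathfrak X^n_{0,1}$ having an unconditional basis. On each of its infinite dimensional subspaces the number is $n+1$, and the strictly singular ideal is non-separable.

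Their proof uses the presence of both $c_0$ and $\ell_1$ spreading models in every subspace, so no infinite dimensional subspace of $\mathfrak X^n_{0,1}$ has non-trivial type or cotype. The dual and the quotients are left open in \cite[Problem 2]{ABM}. We show that the same behaviour is possible very close to Hilbert space, and simultaneously for subspaces, quotients and their duals. The scalars may be real or complex.

\begin{thm}\label{main}
For every $n\in\N$ there is a weak Hilbert space $\X$ of type 2, with a 1-unconditional basis, such that the following hold whenever $Y$ is an infinite dimensional subspace or quotient of $\X$ or of $\X^*$.
\begin{enumerate}
\item[(i)] $\cS(Y)$ contains a copy of $\ell_\infty$, and $\cS(Y)/\mathcal K(Y)$ contains a copy of $\ell_\infty/c_0$.
\item[(ii)] Any product of $n+1$ members of $\cS(Y)$ is compact.
\item[(iii)] Some $S\in\cS(Y)$ satisfies $S^n\notin\mathcal K(Y)$ and $S^{n+1}=0$.
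\end{enumerate}
\end{thm}

A space is \emph{weak Hilbert} \cite{P} if there are $\delta,C>0$ such that each finite dimensional subspace $F$ contains a subspace of dimension at least $\delta\dim F$ which is $C$-Euclidean and $C$-complemented in the whole space. Such spaces are superreflexive and have cotype $q$ for all $q>2$. Thus the type and cotype of $\X$ are the best that the theorem allows, since type 2 and cotype 2 together characterize Hilbert space. One can even make the Euclidean distances of the $N$-dimensional subspaces grow as slowly as desired (Remark \ref{slow}). Like $\mathfrak X^n_{0,1}$, the space $\X$ is quasi-minimal. We know of no earlier example of the phenomenon in \cite{ABM} that is superreflexive, or in which the quotients are also controlled.

The norm has the form
\[
\|x\|=\sup_{f\in W}\Big(\sum_t f(t)|x(t)|^2\Big)^{1/2},
\]
where $W$ is a set of non-negative weights. Two known methods enter its definition. The first is saturation with respect to disjoint supports, which goes back to W. B. Johnson \cite{J} and was developed in \cite{ADKM,ABR}. The second is saturation under constraints, due to E. Odell and Th. Schlumprecht \cite{OS} and developed in \cite{AM,ABM,BFM}. Our constraint differs from the usual one. We do not add averages of increasing size. We add arbitrary weights, provided that each tail of the sum can be divided, with bounded complexity, into very small multiples of weights. Asymptotically this condition is unaffected by multiplication by constants, and this is what gives access to the dual.

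As in \cite{ADST,AM,ABM}, the weakly null sequences are sorted into finitely many classes, none of which is preserved by a strictly singular operator. Let $Z$ be the weakly null part of an ultrapower of $\X$.

\begin{prp}\label{summary}
There are closed subspaces $Z=Z_0\supset Z_1\supset\dots\supset Z_{n+1}=\{0\}$ with the following properties for $1\le k\le n+1$.
\begin{enumerate}
\item[(i)] If $(\phi_i)\in Z_k^\perp$ and $(y_i)\in Z_{k-1}$, then, along a subsequence, $x\mapsto\sum_i\phi_i(x)y_i$ is a bounded operator on $\X$.
\item[(ii)] If in addition $k\le n$ and $(y_i)\in Z_k$, then the subsequence can be chosen so that this operator is strictly singular.
\item[(iii)] Each block subspace contains a sequence in $Z_{k-1}\setminus Z_k$.
\end{enumerate}
\end{prp}

Section 1 collects the combinatorial tools, and Section 2 defines the space. The subspaces $Z_k$ are introduced in Section 3. Section 4 is the core of the paper and proves Proposition \ref{summary}, as Propositions \ref{diag} and \ref{levels}. In Section 5 we deduce Theorem \ref{main} and show that it fails for subspaces of quotients of $\X$. We end with two problems.

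\section{Preliminaries}

Subspaces are closed, and $\N=\{1,2,\dots\}$. We write $c_{00}^+$ for the non-negative finitely supported sequences and $\ip fu=\sum_tf(t)u(t)$. Products, maxima and minima of sequences are taken coordinatewise. A non-empty set $V\subset c_{00}^+$ is \emph{solid} if $0\le g\le f\in V$ implies $g\in V$.

\subsection*{The modified Schreier families}
A family $\cF$ of finite subsets of $\N$ is \emph{regular} if it contains the singletons and is hereditary, compact and spreading. Spreading means that $\sigma(A)\in\cF$ whenever $A\in\cF$ and $\sigma:A\to\N$ is injective with $\sigma(t)\ge t$.

For $\cF$ regular and $V$ solid, let $\cF V$ consist of $0$ and all sums $g_1+\dots+g_r$ of disjointly supported non-zero members of $V$ with $\{\min\supp g_t:t\le r\}\in\cF$. This set is solid. Similarly, for $\cG$ regular, $\cF\cG$ consists of the unions of disjoint members of $\cG$ whose minima form a set in $\cF$. It is a regular family containing $\cF$ and $\cG$; compactness follows from K\"onig's lemma. These products are associative, and $(\cF\cG)V=\cF(\cG V)$.

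Put $\cS_0=\{A:\#A\le1\}$, $\cS_1=\{A:\#A\le\min A\}$ and $\cS_{b+1}=\cS_1\cS_b$, as in \cite{ADKM}. Then $\cS_a\cS_b=\cS_{a+b}$. Let
\[
\cH=\{A:A\in\cS_{\min A}\},\qquad \cH^0=\cS_0,\qquad \cH^{l+1}=\cH\cH^l.
\]
All these families include the empty set and are regular. We often use the next two facts, and their analogues for unions of sets.
\begin{enumerate}
\item[(F1)] A non-zero $g$ lies in $\cH V$ if and only if it lies in $\cS_{\min\supp g}V$.
\item[(F2)] If $A\in\cF$ and $g_t\in V$ is supported in $[t,\infty)$ for $t\in A$, then $\max_{t\in A}g_t\in\cF V$. The maximum of at most $r$ members of $V$ supported in $[r,\infty)$ lies in $\cS_1V$.
\end{enumerate}
For (F2), assign each coordinate to one of the functions attaining the maximum there.

\begin{lem}\label{absorb}
Let $b,l,\beta\ge0$ and $A\in\cS_b\cH^l$. For $t\in A$ let $g_t\in\cS_\beta V$ be supported in $[t+\beta,\infty)$. Then $\max_{t\in A}g_t\in\cS_{b+\beta}\cH^lV$.
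\end{lem}

\begin{proof}
For $l=0$ this is (F2). Otherwise write $A=\bigcup_{u\in B}A_u$ with $B\in\cS_b\cH^{l-1}$, $\min A_u=u$ and $A_u\in\cS_u$. The function $\max_{t\in A_u}g_t$ lies in $\cS_{u+\beta}V$ and is supported in $[u+\beta,\infty)$, so it lies in $\cH V$. Now apply (F2) to $B$.
\end{proof}

\subsection*{Special convex combinations}
The following is standard; see \cite{ADKM,ABM}.

\begin{lem}\label{scc}
Let $m\in\N$ and $\e>0$. Every infinite subset of $\N$ carries a probability measure $c$ with $\supp c\in\cS_m$ and $c(A)\le\e$ for all $A\in\cS_{m-1}$.
\end{lem}

\begin{proof}
For $m=1$ take a uniform measure. To pass from $m$ to $m+1$, fix $N\ge2/\e$. Average $N$ measures $c_1,\dots,c_N$ of order $m$ with successive supports in $[N,\infty)$, where for $r\ge2$ the measure $c_r$ is at most $\e/(2\max\supp c_{r-1})$ on members of $\cS_{m-1}$. Let $A\in\cS_m$, and let $r$ be least with $c_r(A)>0$. Then $A$ is a union of at most $\max\supp c_r$ members of $\cS_{m-1}$, so $c_{r'}(A)\le\e/2$ for $r'>r$. Hence the average gives $A$ mass at most $\e$.
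\end{proof}

\subsection*{A criterion for strict singularity}
Let $\cG_1\subset\cG_2\subset\cdots$ be regular families and $\sigma_1<\sigma_2<\cdots$ natural numbers. For $a\in c_{00}$ put
\begin{equation}\label{nu}
\nu_r(a)=\sup\big\{\|a1_F\|_2:\{\sigma_i:i\in F\}\in\cG_r\big\}.
\end{equation}

\begin{lem}\label{sscrit}
Let $T$ be an operator defined on a reflexive space $E$, and let $J$ be a linear map from a dense linear subspace of $E$ to $c_{00}$. Suppose that on this subspace
\[
\nu_r(Jx)\le C_r\|x\|\quad\text{and}\quad\|Tx\|^2\le\sum_r\lambda_r\nu_r(Jx)^2,
\]
where $\lambda_r\ge0$ and $\sum_r\lambda_rC_r^2<\infty$. Then $T$ is strictly singular.
\end{lem}

\begin{proof}
The completion $E_r$ of $(c_{00},\nu_r)$ is the 2-convexification of a sequence space that embeds in $C(\cG_r)$. As $\cG_r$ is countable and compact, every infinite dimensional subspace of $C(\cG_r)$ contains $c_0$ \cite{PS}. Squaring the moduli of a block sequence, and then taking square roots, gives the same property for $E_r$. So the extension $J_r:E\to E_r$ of $J$ is strictly singular. For each $\e>0$ there are $r$ and $C$ with $\|Tx\|^2\le\e\|x\|^2+C\|J_rx\|^2$ on $E$. Hence, if $T$ is bounded below on a subspace, so is some $J_r$.
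\end{proof}

\section{The space $\X$}

From now on $n\in\N$ is fixed.

\begin{ntt}
Let $V$ be solid. A \emph{chain} over $V$ is a sum $h_1+\dots+h_d$ of non-zero members of $V$ with successive supports such that
\[
h_q+\dots+h_d\in2^{-\max\supp h_{q-1}}\,\cH^nV\qquad(2\le q\le d).
\]
The chains over $V$, together with $0$, form a set $\cC(V)\supset V$. It is solid, because decreasing or deleting terms only weakens the conditions.
\end{ntt}

\subsection*{The norming set}
Define
\[
W_0=\{\lambda e_t:0\le\lambda\le1,\ t\in\N\},\qquad W_{m+1}=W_m\cup\tfrac12\cS_1\cC(W_m),
\]
and $W=\bigcup_mW_m$. These sets are solid, and all coordinates of their members are at most one. Moreover
\[
W=W_0\cup\tfrac12\cS_1\cC(W),\qquad\tfrac12\cS_1W\subset W,\qquad\cC(W)\subset2W.
\]
The space $\X$ is the completion of $c_{00}$ under $\|x\|=\sup_{f\in W}\ip f{|x|^2}^{1/2}$. The unit vectors form a normalized 1-unconditional basis, and the norm is 2-convex with constant one. In particular $\|\sum_tx_t\|^2\le\sum_t\|x_t\|^2$ for disjointly supported vectors.

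The next proposition is an instance of a known criterion \cite{NT}. We include the short argument.

\begin{prp}\label{wh}
The space $\X$ is a superreflexive weak Hilbert space of type 2.
\end{prp}

\begin{proof}
Let $x_1,\dots,x_N$ be supported in $[N,\infty)$. By (F2), half the maximum of $N$ weights supported there is in $W$. Therefore
\begin{equation}\label{lower2}
\sup_{f\in W}\sum_{t\le N}\ip f{|x_t|^2}\ge\frac12\sum_{t\le N}\|x_t\|^2 .
\end{equation}
Among $2N$ disjoint unit vectors at least $N$ are supported in $[N,\infty)$, so their sum has norm at least $\sqrt{N/2}$. A lattice without uniform disjoint copies of $\ell_\infty^N$ is $q$-concave for some $q<\infty$. If it is also 2-convex, it is superreflexive and of type 2 \cite[Section 1.f]{LT}. This gives these two properties in the real case, and hence in the complex one.

We now use three classical theorems, all in \cite{TJ}. Up to a universal factor, the Gaussian cotype 2 constant of an $N$-dimensional space can be computed on $N$ vectors (Tomczak-Jaegermann). The distance to Hilbert space is at most the product of the type 2 and cotype 2 constants (Kwapie\'n). In a space of type 2, uniformly Euclidean subspaces are uniformly complemented (Maurey).

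For independent standard Gaussians $\gamma_t$, the left side of \eqref{lower2} is at most $\mathbb E\|\sum_t\gamma_tx_t\|^2$. So the $N$-dimensional subspaces of $[e_t]_{t\ge N}$ are uniformly Euclidean and uniformly complemented. Every subspace of dimension $d$ contains one of these with $N=\lceil d/2\rceil$.
\end{proof}

\begin{rmk}\label{slow}
Let $1\le\delta_N\uparrow\infty$, and choose an infinite $M\subset\N$ with $\#(M\cap[1,N))\le\delta_N$ for all $N$. Splitting the coordinates at $N$ shows that each $N$-dimensional subspace of $[e_t]_{t\in M}$ is $C\delta_N$-Euclidean. Since $[e_t]_{t\in M}$ is complemented, Theorem \ref{main} passes from $\X$ to this space.
\end{rmk}

\begin{lem}\label{basis}
For $f\in W$ and $r\in\N$ we have $\{t\ge r:f(t)>2^{-r}\}\in\cS_{r-1}$.
\end{lem}

\begin{proof}
We use induction on $r$, and may assume that $f$ is supported in $[r,\infty)$ and $f\notin W_0$. Then $2f$ is a disjoint sum of at most $\min\supp f$ chains. For $r=1$ the set is empty. Let $r\ge2$. Outside the support of its first term, each chain is at most $2^{-r}$. By the inductive hypothesis for the first terms, the set is a union of at most $\min\supp f$ members of $\cS_{r-2}$.
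\end{proof}

\section{Weakly null sequences in $\X$ and its dual}

Fix a free ultrafilter $\cU$ on $\N$. Limits in $i$ are taken along $\cU$, and ``almost all'' refers to $\cU$. Let $Z$ be the subspace of the ultrapower $(\X)_\cU$ given by the bounded sequences with weak limit zero. Superreflexivity implies that $(\X)_\cU$ is reflexive, with dual $(\X^*)_\cU$ \cite{H}. Since $(\X)_\cU=\X\oplus Z$, we may identify $Z^*$ with the weakly null part of $(\X^*)_\cU$.

Each element of $Z$ or $Z^*$ has a representative with finitely supported terms and $\lim_i\min\supp y_i=\infty$, where $\min\varnothing=\infty$. We call such a representative \emph{standard}. By 1-unconditionality, these representatives show that the identification of $Z^*$ is isometric.

\subsection*{The level of a sequence}
For $b,s\in\N$ put
\begin{gather*}
\cF_{0,b}=\cS_1,\qquad\cF_{k,b}=\cS_b\cH^{k-1}\quad(1\le k\le n),\\
D_k(b,s)=W\cap2^{-s}\cF_{k,b}W\quad(0\le k\le n),\qquad D_{n+1}(b,s)=W.
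\end{gather*}
The sets $D_k(b,s)$ increase with $k$ and $b$ and decrease with $s$. Let $\cD_{k,s}$ consist of the sequences $f=(f_i)$ in $W$ such that $\lim_i\min\supp f_i=\infty$ and, for some $b$, almost all $f_i$ lie in $D_k(b,s)$. Sequences that agree for almost all $i$ are identified. Put $\cD_k=\bigcap_s\cD_{k,s}$. By (F2) and solidity we have the following.
\begin{enumerate}
\item[(D1)] If $f^1,\dots,f^r\in\cD_{k,s}$, then $\frac12\max(f^1,\dots,f^r)\in\cD_{k,s}$.
\item[(D2)] If $f\in\cD_k$, $f'\in\cD_{n+1}$ and $t>0$, then $\min(tf,f')\in\cD_k$.
\end{enumerate}

\begin{dfn}
For $0\le k\le n+1$ let
\[
Z_k=\{y\in Z:\lim_i\ip{f_i}{|y_i|^2}=0\text{ for all }f\in\cD_k\}.
\]
A sequence has \emph{level} $k$ if it represents an element of $Z_{k-1}\setminus Z_k$.
\end{dfn}

The $Z_k$ are decreasing closed subspaces, and $Z_{n+1}=\{0\}$. Also $Z_0=Z$, because $D_0(b,s)\subset2^{1-s}W$. The levels play the role of the $\alpha$-indices of \cite{AM,ABM}.

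\subsection*{Approximation of vectors and functionals}
Let $L$ be the ultrapower of real $\ell_1$. It is a Banach lattice whose norm is additive on the positive cone $L_+$, so bounded monotone nets in $L$ converge in norm. For $f\in\cD_{n+1}$ and $y\in Z$, the sequence $(f_i|y_i|^2)$ defines an element $f|y|^2$ of $L_+$.

\begin{dfn}
Let $0\le k\le n$. An element $y$ of the unit ball of $Z$ is \emph{$k$-regular} if there are $\Gamma\in L_+$ with $\|\Gamma\|\le2$ and a strictly increasing $\rho:\N\to\N$ such that
\[
f|y|^2\le\Gamma\quad(f\in\cD_{n+1}),\qquad f|y|^2\le2^{-r}\Gamma\quad(r\in\N,\ f\in\cD_{k,\rho(r)}).
\]
\end{dfn}

Such elements belong to $Z_k$. An argument of Egorov type shows that they are dense in its unit ball.

\begin{lem}\label{egorov}
Let $0\le k\le n$ and $y\in Z_k$ with $\|y\|\le1$.
\begin{enumerate}
\item[(i)] $\sup\{\|f|y|^2\|:f\in\cD_{k,s}\}\to0$ as $s\to\infty$.
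\item[(ii)] For each $\e>0$ there is a $k$-regular $y'$ with $\|y-y'\|\le\e$.
\end{enumerate}
\end{lem}

\begin{proof}
By (D1) the suprema
\[
\Gamma=\sup\{f|y|^2:f\in\cD_{n+1}\},\qquad\Gamma^s=\sup\{f|y|^2:f\in\cD_{k,s}\}
\]
exist in $L$ and have norm at most two. The $\Gamma^s$ decrease to some $\Gamma^\infty$. Suppose that $\gamma=\|\Gamma^\infty\|>0$. By (D1) there are $f^s\in\cD_{k,s}$ with $2f^s|y|^2\le\Gamma^s$ and $\|\Gamma^s-2f^s|y|^2\|\le2^{-s-1}\gamma$. Since
\[
\min_{s\le r}2f^s|y|^2\ge\Gamma^\infty-\sum_{s\le r}(\Gamma^s-2f^s|y|^2),
\]
the decreasing sets $U_r=\{i\ge r:\ip{\min_{s\le r}f^s_i}{|y_i|^2}>\gamma/5\}$ belong to $\cU$. Put $f_i=\min_{s\le r}f_i^s$ for $i\in U_r\setminus U_{r+1}$, and $f_i=0$ off $U_1$. Then $f_i\le f_i^s$ on $U_s$, so $f\in\cD_k$. This contradicts $y\in Z_k$. Hence $\|\Gamma^s\|\to0$, which gives (i).

Choose a strictly increasing $\rho$ and non-negative representatives such that $\|\Gamma_i^{\rho(r)}\|_1\le4^{-r}\e^2$ for all $i$ and $r$. Set
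\[
B_i=\{t:\Gamma_i^{\rho(r)}(t)\le2^{-r}\Gamma_i(t)\text{ for all }r\},\qquad y_i'=y_i1_{B_i}.
\]
Then $y'$ is $k$-regular, and
\[
\|y-y'\|^2\le\lim_i\|\Gamma_i1_{\N\setminus B_i}\|_1\le\sum_r2^r4^{-r}\e^2=\e^2.\qedhere
\]
\end{proof}

A sequence of functionals $(\phi_i)$ is \emph{controlled} by $(f_i)$ if $|\phi_i(x)|^2\le\ip{f_i}{|x|^2}$ for all $i$ and $x$. Let $K_k$ be the set of elements of $Z^*$ that have a representative controlled by a member of $\cD_k$. It lies in the unit ball of $Z_k^\perp$. The next lemma depends on the scale invariance (D2).

\begin{lem}\label{dual}
For $1\le k\le n+1$, the closure of $2K_k$ contains the unit ball of $Z_k^\perp$.
\end{lem}

\begin{proof}
The set $K_k$ is balanced, its convex hull lies in $\sqrt2K_k$ by (D1), and
\[
\sup_{\psi\in K_k}|\psi(y)|^2=\sup_{f\in\cD_k}\|f|y|^2\|\qquad(y\in Z).
\]
By the bipolar theorem and reflexivity, $\bigcup_{t>0}tK_k$ is dense in $Z_k^\perp$, and the closure of $\sqrt2K_{n+1}$ contains the unit ball of $Z^*$.

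Let $\phi\in Z_k^\perp$ with $\|\phi\|\le1$, and let $\e>0$. Choose $\psi$ and $\psi'$ within $\e$ of $\phi$, controlled by $t^2f$ and $2f'$ respectively, where $f\in\cD_k$ and $f'\in\cD_{n+1}$. Let $\psi_i''$ equal $\psi_i$ on the coordinates where $t^2f_i\le2f_i'$, and $\psi_i'$ elsewhere. Then $\|\phi-\psi''\|\le2\e$, and $\psi''$ is controlled by $2\min(t^2f,2f')=4\min(t^2f/2,f')$. By (D2), $\psi''\in2K_k$.
\end{proof}

\section{Equivalent block sequences in $\X$}

We say that a statement holds \emph{for all sparse $M$} if there are sets $U_0\supset U_1\supset\cdots$ in $\cU$ such that it holds for every $M=\{i_1<i_2<\cdots\}$ with $i_1\in U_0$ and $i_{m+1}\in U_{i_m}$ for all $m$. Such sets $M$ exist, and their infinite subsets satisfy the same conditions. Finitely many statements of this kind can be imposed together. If each of $P_1,P_2,\dots$ holds for all sparse $M$, then for all sparse $M$ each $P_m$ holds for $\{i_m,i_{m+1},\dots\}$: take $U_i=\bigcap_{m\le i+1}U_i^m$, where the sets $U_i^m$ belong to $P_m$.

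We write $\phi\otimes y$ for the operator $x\mapsto\phi(x)y$. The main result of this section is the following.

\begin{prp}\label{diag}
Let $1\le k\le n+1$, and let $(\phi_i)$ and $(y_i)$ represent elements of $Z_k^\perp$ and $Z_{k-1}$. For all sparse $M$ the series
\[
R_a=\sum_{i\in M}a_i\,\phi_i\otimes y_i,\qquad a\in\ell_\infty(M),
\]
converge in the strong operator topology, and $\|R_a\|\le C\|a\|_\infty$ for some $C$. If $k\le n$ and $(y_i)$ represents an element of $Z_k$, then for all sparse $M$ every $R_a$ is strictly singular.
\end{prp}

\subsection*{Weights on a sequence of intervals}
Let $I_1<I_2<\cdots$ be non-empty finite intervals of $\N$. Put $p_1=1$ and $p_{i+1}=6\max I_i$, and assume that $\min I_i\ge p_i$. Note that $p_i\ge i$. Write $I=\bigcup_iI_i$ and $p(F)=\{p_i:i\in F\}$. For a non-zero $g$ supported in $I$, let $j(g)$ be the index of the interval containing $\min\supp g$. For $A\subset I$ let
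\[
A^\sharp=\{i:I_i\cap A\neq\varnothing,\ \min A\notin I_i\}.
\]
If $i\in A^\sharp$, then $p_i$ exceeds the points of $A$ in the preceding interval that meets $A$. Hence, for every regular $\cF$,
\begin{equation}\label{shift}
A\in\cF\quad\Longrightarrow\quad p(A^\sharp)\in\cF.
\end{equation}

\begin{lem}\label{heavy}
Let $0\le l\le n$, let $\cG$ be regular, and let $g\in2^{-s}\cG\cH^lW$ be non-zero and supported in $I$. There is $B\in\cG$ with $B\subset I$ and $\min B=\min\supp g$ such that
\[
g1_{I_i}\in2^{-s}\cF_{l,p_i+1}W\quad\text{whenever }I_i\cap B=\varnothing.
\]
\end{lem}

\begin{proof}
Write $g=2^{-s}\sum_{t\in B}g_t$ with $B\in\cG$ and disjoint $g_t\in\cH^lW$, where $\min\supp g_t=t$. If $I_i$ misses $B$, only the $g_t$ with $t\le p_i$ can be non-zero on $I_i$. These lie in $W$ if $l=0$, and in $\cS_{p_i}\cH^{l-1}W$ otherwise. Apply (F2) to their restrictions to $I_i$.
\end{proof}

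Next consider $f_i\in W$ and an increasing $\beta:\N\to\N$ such that, for all $i$,
\begin{equation}\label{adapted}
\supp f_i\subset I_i,\quad\min I_i>p_i+\beta(p_i),\quad f_i\in D_k(\beta(s),s)\ \text{ for }s\le p_i.
\end{equation}

\begin{lem}\label{sums}
Let $1\le k\le n$, assume \eqref{adapted}, and let $F\ne\varnothing$ satisfy $p(F)\in\cS_b\cH^{n-k}$.
\begin{enumerate}
\item[(i)] If $s\le p_{\min F}$, then $\sum_{i\in F}f_i\in2^{-s}\cS_{b+\beta(s)}\cH^{n-1}W$.
\item[(ii)] If $b\le p_{\min F}$, then $\sum_{i\in F}f_i\in\cC(W)\subset2W$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Lemma \ref{absorb} with $V=\cH^{k-1}W$ and $g_{p_i}=2^sf_i$. For (ii), let $i\in F$ and apply (i) to $F\cap[i,\infty)$ with $s=p_i$. Since $\min I_i\ge b+\beta(p_i)$, (F1) puts the corresponding tail in $2^{-p_i}\cH^nW$. All earlier terms are supported in $[1,p_i]$.
\end{proof}

\subsection*{The basic estimate}
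We first prove Proposition \ref{diag}, with a universal constant, for the approximating sequences of Section 3.

\begin{lem}\label{core}
Let $1\le k\le n+1$ and $l\in\{k-1,k\}$ with $l\le n$. Let $(\phi_i)$ be controlled by $f\in\cD_k$. Let $(y_i)$ be a standard representative of an $l$-regular element, with $\|y_i\|\le1$. For all sparse $M$ and all $a$ with $\|a\|_\infty\le1$, the series $R_a$ converges strongly and $\|R_a\|\le4$. If $l=k$, then $R_a$ is strictly singular.
\end{lem}

\begin{proof}
Take $\rho$ and $\Gamma=(\Gamma_i)$ from the definition of regularity, with $\Gamma_i\ge0$ and $\|\Gamma_i\|_1\le2$. Take an increasing $\beta$ such that, for each $s$, almost all $f_i$ lie in $D_k(\beta(s),s)$. Let $I_i$ be the least interval containing $i$, $\supp y_i$ and $\supp f_i$. For fixed $p\in\N$, almost all $i$ satisfy
\begin{enumerate}
\item[(a)] $\min I_i\ge p+\beta(p)+\rho(p)$, and $f_i\in D_k(\beta(s),s)$ for $s\le p$;
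\item[(b)] $\|(h|y_i|^2-\Gamma_i)_+\|_1\le(2p)^{-p}$ for all $h\in W$;
\item[(c)] $\|(h|y_i|^2-2^{-r}\Gamma_i)_+\|_1\le(2p)^{-p}$ for all $r\le p$ and $h\in D_l(p+1,\rho(r))$.
\end{enumerate}
Indeed, if (b) or (c) failed for almost all $i$, the offending weights, restricted to $\supp y_i$, would contradict regularity. So for all sparse $M$, after $M$ is relabelled as $\N$, the $i$th term satisfies (a)--(c) with $p=p_i$. In particular \eqref{adapted} holds.

\medskip\noindent\emph{Step 1: the size of a weight on $I_i$.}
Put $\eta_i=(2p_i)^{-p_i}$. For $g\in2W$ and $r\ge0$ let
\[
\tau_{i,r}(g)=\|(g|y_i|^2-2^{1-r}\Gamma_i)_+\|_1 .
\]
This increases with $r$, and $\tau_{i,0}(g)\le2\eta_i$ by (b). Let $d$ be the largest integer in $[0,p_i]$ such that $\tau_{i,r}(g)\le2p_i^r\eta_i$ for all $r\le d$. Define $\La_i(g)=2^{-d}$ if $d<p_i$, and $\La_i(g)=0$ if $d=p_i$. Then $\La_i(g)\in[0,1]$ depends only on $g1_{I_i}$, increases with $g$, and vanishes for $g=0$. It has three further properties.
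\begin{enumerate}
\item[(L1)] $\ip g{|y_i|^2}\le4\La_i(g)+6\cdot2^{-i}$.
\item[(L2)] If $s\ge1$, $P\le p_i$, $g_1,\dots,g_P\in2W$ and $g\le2^{-s}\max_tg_t$ on $I_i$, then $\La_i(g)\le2^{-s}\max_t\La_i(g_t)$.
\item[(L3)] If $1\le r\le p_i$ and $g1_{I_i}\in2^{-\rho(r)}\cF_{l,p_i+1}W$, then $\La_i(g)\le2^{-r}$.
\end{enumerate}
For (L1), the left side is at most $2^{1-d}\|\Gamma_i\|_1+\tau_{i,d}(g)\le4\cdot2^{-d}+2\cdot2^{-p_i}$. For $s=1$, (L2) follows from $\tau_{i,r}(g)\le\sum_t\tau_{i,r-1}(g_t)$, and iteration gives the general case. For (L3), apply (c) to $h=\frac12g1_{I_i}$ to get $\tau_{i,r}(g)\le2\eta_i$.

For $g\in2W$ and $j\ge0$ define
\[
T_jg=\sum_{i>j}\La_i(g)f_i .
\]
We prove by induction on $m$ that
\begin{equation}\label{transfer}
T_{j(h)}h\in W\quad\text{for every non-zero $h\in W_m$ supported in $I$.}
\end{equation}
For $m=0$ this function is zero. In Steps 2--4 we assume \eqref{transfer} for $m$.

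\medskip\noindent\emph{Step 2: tails.}
Let $g\in2W\cap2^{-\rho(r)}\cH^nW_m$ be non-zero and supported in $I$. Put $j=j(g)$ and $p=p_{j+1}$, and assume $1\le r\le p$. We claim that
\begin{equation}\label{tails}
T_jg\in2^{-r}\cH^nW.
\end{equation}
Write $g=2^{-\rho(r)}\sum_{t\in A}g_t$ with disjoint $g_t\in W_m$, $\min\supp g_t=t$ and $A\in\cH^n$. Since $\min A\le p$, we have $A\in\cS_p\cH^{n-1}$. Let $B\in\cH^{n-k+1}$ be given by Lemma \ref{heavy} for the factorization $\cH^n=\cH^{n-k+1}\cH^{k-1}$. Each $i>j$ falls under one of three cases, and we estimate the corresponding parts of $T_jg$.

\emph{Case 1: $i\notin A^\sharp$.} Only the $g_t$ with $j(g_t)<i$ can be non-zero on $I_i$, and there are at most $p_i$ of them. By (L2), this part is at most $2^{-r}\max_{t\in A}T_{j(g_t)}g_t$. By \eqref{transfer} and (F2) it lies in $2^{-r}\cS_p\cH^{n-1}W$.

\emph{Case 2: $i\in A^\sharp\setminus B^\sharp$.} Here $I_i$ misses $B$. Since $l\ge k-1$, (L3) gives $\La_i(g)\le2^{-r}$. So this part is at most $2^{-r}\sum_{i\in A^\sharp}f_i$, which lies in $2^{-r}\cS_p\cH^{n-1}W$ by \eqref{shift} and (F2).

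\emph{Case 3: $i\in A^\sharp\cap B^\sharp$.} If $k=n+1$, then $B$ is a singleton and this case does not occur. Otherwise $B\in\cS_p\cH^{n-k}$. This part is at most $\sum_{i\in B^\sharp}f_i$, which lies in $2^{-r}\cS_{p+\beta(r)}\cH^{n-1}W$ by \eqref{shift} and Lemma \ref{sums}(i).

The three parts are disjoint, and they vanish below $\min I_{j+1}\ge p+\beta(p)+1\ge3$. By (F2) their sum lies in $2^{-r}\cS_{p+\beta(p)+1}\cH^{n-1}W$, and (F1) gives \eqref{tails}.

\medskip\noindent\emph{Step 3: chains.}
Let $g=h_1+\dots+h_d$ be a chain over $W_m$ supported in $I$. We claim that $T_0g$ is a disjoint sum of six members of $\cC(W)$.

Let $j_1<\dots<j_e$ be the distinct values of $j(h_q)$, and put $j_{e+1}=\infty$. Then $T_0g=\sum_{t\le e}(u_t+v_t)$, where
\[
u_t=\La_{j_t}(g)f_{j_t},\qquad v_t=\sum_{j_t<i<j_{t+1}}\La_i(g)f_i.
\]
Solidity gives $u_t\in W$. Let $h_q$ be the last term with $j(h_q)=j_t$. Then $g=h_q$ on $I_i$ for $j_t<i<j_{t+1}$, so $v_t\le T_{j_t}h_q$. Thus $v_t\in W$ by \eqref{transfer}.

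Now let $t\ge2$, let $h_q$ be the first term with $j(h_q)=j_t$, and put $g'=h_q+\dots+h_d$. Then $g=g'$ on $I_i$ for $i>j_t$. Also
\[
\max\supp h_{q-1}\ge\min I_{j_{t-1}}\ge\rho(p_{j_{t-1}}).
\]
So Step 2 applies to $g'$ with $r=p_{j_{t-1}}$, and yields $T_{j_t}g\in2^{-p_{j_{t-1}}}\cH^nW$. Consequently, for $t\ge4$,
\[
\sum_{t'\ge t}(u_{t'}+v_{t'})\le T_{j_{t-1}}g\in2^{-p_{j_{t-2}}}\cH^nW.
\]
On the other hand, $u_{t'}$ and $v_{t'}$ are supported in $[1,p_{j_{t-2}}]$ for $t'\le t-3$. Hence the non-zero $u_t$ with $t$ in a fixed residue class modulo 3 form a chain, and so do the non-zero $v_t$. This proves the claim.

\medskip\noindent\emph{Step 4: boundedness.}
Let $h\in W_{m+1}\setminus W_m$ be supported in $I$, and put $j=j(h)$. Then $2h$ is a disjoint sum of chains $g_1,\dots,g_b$ over $W_m$, where $6b\le6\min\supp h\le p_{j+1}$. By (L2), $T_jh\le\frac12\max_{t\le b}T_jg_t$. By Step 3, the right side is half the maximum of $6b$ members of $\cC(W)$ supported in $[p_{j+1},\infty)$. It therefore lies in $W$, and \eqref{transfer} is proved for all $m$.

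Let $x\in c_{00}$, and let $h\in W$ be non-zero and supported in $I$. We bound the term $i=j(h)$ by $\|x\|^2$ and use (L1) for the later ones. This gives
\begin{align*}
\ip h{|R_ax|^2}&\le\sum_i\ip h{|y_i|^2}\ip{f_i}{|x|^2}\\
&\le\|x\|^2+4\ip{T_{j(h)}h}{|x|^2}+6\|x\|^2\le11\|x\|^2.
\end{align*}
The same bound holds for the partial sums of $R_a$. So the series converges strongly and $\|R_a\|\le4$.

\medskip\noindent\emph{Step 5: strict singularity.}
Assume $l=k\le n$. We sum over level sets, as in \cite{G,ABM}. For $r\ge0$ and a non-zero $h\in W$ supported in $\bigcup_{i\ge r}I_i$, let $F_r(h)=\{i>j(h):\La_i(h)>2^{-r}\}$. We show by induction on $r$ that
\begin{equation}\label{levelsets}
p(F_r(h))\in\cS_r\cH^{n-k}.
\end{equation}
The set is empty if $r=0$ or $h\in W_0$. Otherwise $2h$ is a disjoint sum of $b$ chains, with $6b\le p_{j(h)+1}$. By (L2), each $i\in F_r(h)$ satisfies $\La_i(g)>2^{1-r}$ for one of these chains $g$.

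Write $g=h_1+g'$, where $h_1$ is the first term. As $\max\supp h_1\ge\min I_r\ge\rho(r)$, we have $g'\in2^{-\rho(r)}\cH^{n-k}\cH^kW$. If $g'\ne0$, let $B\in\cH^{n-k}$ be given by Lemma \ref{heavy}. On $I_i$ we have $g=h_1$ for $i<j(g')$, and $g=g'$ for $i>j(g')$. So (L3) gives
\[
\{i:\La_i(g)>2^{1-r}\}\subset F_{r-1}(h_1)\cup\{j(h_1)\}\cup\{j(g')\}\cup B^\sharp .
\]
If $g'=0$, the last two sets are omitted. Thus $p(F_r(h))$ is a union of at most $4b$ members of $\cS_{r-1}\cH^{n-k}$ and lies in $[p_{j(h)+1},\infty)$. This proves \eqref{levelsets}.

Define $\nu_r$ by \eqref{nu} with $\sigma_i=p_i$ and $\cG_r=\cS_r\cH^{n-k}$, and let $Jx=(\phi_i(x))_i$ for $x\in c_{00}$. Treating the indices $i<r$ separately and using Lemma \ref{sums}(ii), we get $\nu_r(Jx)^2\le(r+2)\|x\|^2$. For $h\in W$ and $r\ge1$, apply \eqref{levelsets} to the restriction of $h$ to $\bigcup_{i\ge r}I_i$. It shows that $\{i:\La_i(h)=2^{1-r}\}$ consists of at most $r$ indices and a set $F$ with $p(F)\in\cG_r$. By (L1),
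\[
\|R_ax\|^2\le6\nu_1(Jx)^2+\sum_{r\ge1}2^{3-r}(r+1)\nu_r(Jx)^2 .
\]
Lemma \ref{sscrit} now shows that $R_a$ is strictly singular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diag}]
Take $l=k-1$ for the first assertion and $l=k$ for the second. We may assume that $\|\phi\|\le1/4$ and $\|y\|\le1/2$. Successive approximation with Lemmas \ref{dual} and \ref{egorov} gives
\[
\phi=\sum_{u\ge1}2^{-u}\phi^u,\qquad y=\sum_{v\ge1}2^{-v}y^v,
\]
where $\phi^u\in K_k$ and each $y^v$ is $l$-regular. Choose representatives as in Lemma \ref{core}. For all sparse $M=\{i_1<i_2<\cdots\}$ the following hold for every $m$. The conclusion of that lemma is valid on $\{i_m,i_{m+1},\dots\}$ for all pairs $(\phi^u,y^v)$ with $u,v\le m$, and
\[
\Big\|\phi_{i_m}-\sum_{u\le m}2^{-u}\phi^u_{i_m}\Big\|\le2^{1-m},\qquad\Big\|y_{i_m}-\sum_{v\le m}2^{-v}y^v_{i_m}\Big\|\le2^{1-m}.
\]
Up to an absolutely convergent series of finite rank operators, $R_a$ is therefore
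\[
\sum_{u,v\ge1}2^{-u-v}\sum_{m\ge\max(u,v)}a_{i_m}\,\phi^u_{i_m}\otimes y^v_{i_m}.
\]
The inner series converge strongly, and their partial sums have norm at most $4\|a\|_\infty$. They are strictly singular if $l=k$. Both assertions follow.
\end{proof}

\begin{rmk}\label{biorth}
Let $(y_i)$ be a block sequence of level $k$. There are $f\in\cD_k$ and $c>0$ with $\supp f_i\subset\supp y_i$ and $\ip{f_i}{|y_i|^2}\ge c$ for almost all $i$. For these $i$ put
\[
\phi_i(x)=\ip{f_i}{x\overline{y_i}}/\ip{f_i}{|y_i|^2},
\]
and put $\phi_i=0$ otherwise. Then $\phi\in Z_k^\perp$, $\supp\phi_i\subset\supp y_i$, and $\phi_i(y_i)=1$ for almost all $i$. By Proposition \ref{diag}, any two block sequences of the same level are equivalent on all sparse sets.
\end{rmk}

\subsection*{Levels in subspaces of $\X$}

\begin{prp}\label{levels}
Every block subspace of $\X$ contains block sequences of all the levels $1,\dots,n+1$.
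\end{prp}

\begin{proof}
Every normalized block sequence has a level. Let $(y_i)$ be a block sequence of level $k$ with $\|y_i\|\le1$, and take $f$ and $c$ as in Remark \ref{biorth}. It suffices to find in its span a block sequence of level $k+1$ if $k\le n$, and one of level 1 if $k=n+1$.

\emph{Case 1: $k\le n$.} By Lemma \ref{egorov}(i) there is $\rho$ such that $\|h|y|^2\|<2^{-r-1}$ for $h\in\cD_{k-1,\rho(r)}$. As in the proof of Lemma \ref{core}, pass to a subsequence such that \eqref{adapted} holds, $\supp y_i\subset I_i$, $\ip{f_i}{|y_i|^2}\ge c$, and
\begin{equation}\label{weak}
\ip h{|y_i|^2}\le2^{-r}\quad\text{for }r\le p_i\text{ and }h\in D_{k-1}(p_i+1,\rho(r)).
\end{equation}
Lemma \ref{scc} provides probability measures $(c_i)_{i\in F_m}$ on successive sets $F_m\subset[2m,\infty)$ with $p(F_m)\in\cS_m$, which give mass at most $1/m$ to each $F$ with $p(F)\in\cS_{m-1}$. Put
\[
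z_m=\sum_{i\in F_m}\sqrt{c_i}\,y_i,\qquad g_m=\frac12\sum_{i\in F_m}f_i.
\]
Then $\|z_m\|\le1$ and $\ip{g_m}{|z_m|^2}\ge c/2$, and $g_m\in W$ by Lemma \ref{sums}(ii). If $m\ge\max(s,\beta(s))$, then $g_m\in2^{-s}\cS_{m+\beta(s)}\cH^{k-1}W$ by (F2), and so $g_m\in2^{-s}\cH^kW$ by (F1). Hence $(g_m)\in\cD_{k+1}$ and $z\notin Z_{k+1}$.

To see that $z\in Z_k$, let $h\in D_k(b,\rho(r))$ be non-zero and supported in $I$, and let $m>\max(b,r)$. Take $B\in\cS_b$ from Lemma \ref{heavy} with $l=k-1$. By \eqref{shift}, the $i\in F_m$ for which $I_i$ meets $B$ have total mass at most $2/m$. For the other $i\in F_m$, \eqref{weak} applies to $h1_{I_i}$. Thus $\ip h{|z_m|^2}\le2/m+2^{-r}$, and it follows that $z\in Z_k$.

\emph{Case 2: $k=n+1$.} Since $Z_{n+1}^\perp=Z^*$, Proposition \ref{diag} gives an infinite $M$ such that $R=\sum_{i\in M}e_i^*\otimes y_i$ is bounded and $\ip{f_i}{|y_i|^2}\ge c$ on $M$. Choose probability measures $(c_i)_{i\in F_m}$ on successive sets $F_m\subset M\cap[m,\infty)$ with $F_m\in\cS_m$, which give mass at most $2^{-m}$ to each member of $\cS_{m-1}$. By Lemma \ref{basis}, the vectors $x_m=2^{m/2}\sum_{i\in F_m}\sqrt{c_i}\,e_i$ satisfy $\|x_m\|^2\le2$. So $z_m=Rx_m$ is a bounded block sequence.

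Put $g_m=2^{-m}\sum_{i\in F_m}f_i$. Since $f_i$ is supported in $[i,\infty)$, for $s\le m$ we have
\[
g_m\in2^{-m}\cS_mW\subset2^{-s}\cS_sW\subset W.
\]
Thus $(g_m)\in\cD_1$. As $\ip{g_m}{|z_m|^2}\ge c$, the sequence $(z_m)$ has level 1.
\end{proof}

Every infinite dimensional subspace contains a copy of a block subspace. So Proposition \ref{levels} and Remark \ref{biorth} give the following.

\begin{cor}
The space $\X$ is quasi-minimal, that is, no two of its infinite dimensional subspaces are totally incomparable.
\end{cor}

\section{Strictly singular operators}

One factorization lemma handles both subspaces and quotients. We identify $(\X/N)^*$ with $N^\perp$.

\begin{lem}\label{factor}
Let $Y$ and $N$ be subspaces of $\X$, let $T:Y\to\X/N$ be an operator, and let $1\le k\le n+1$. Suppose that $(y_i)\subset Y$ and $(\phi_i)\subset N^\perp$ represent elements of $Z_{k-1}$ and $Z_k^\perp$, and that $\lim_i\phi_i(Ty_i)\neq0$. Then there are a subspace $E\subset Y$, isomorphic to a block subspace, and an operator $R:\X/N\to E$ with $RT|_E=\mathrm{Id}_E$. In particular, neither $T$ nor $T^*$ is strictly singular.
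\end{lem}

\begin{proof}
We may assume that the limit is one. Both sequences have weak limit zero. So for all sparse $M$ the sequence $(y_i)_{i\in M}$ is equivalent to a seminormalized block sequence, and
\[
\sum_{i,j\in M}|\phi_i(Ty_j)-\delta_{ij}|<\infty.
\]
By Proposition \ref{diag}, $R_0=\sum_{i\in M}\phi_i\otimes y_i$ defines an operator from $\X/N$ to $E=[y_i]_{i\in M}$. After removing finitely many elements from $M$ we have $\|R_0T|_E-\mathrm{Id}_E\|<1$. Take $R=(R_0T|_E)^{-1}R_0$.
\end{proof}

\begin{thm}\label{products}
Let $Y_0,\dots,Y_{n+1}$ be all subspaces of $\X$ or all quotients of $\X$. For $1\le j\le n+1$ let $S_j:Y_{j-1}\to Y_j$ be an operator such that $S_j$ or $S_j^*$ is strictly singular. Then $S_{n+1}\cdots S_1$ is compact.
\end{thm}

\begin{proof}
Consider first subspaces. By Lemma \ref{factor} with $N=\{0\}$ and the Hahn--Banach theorem, each $S_j$ maps sequences in $Z_{k-1}$ to sequences in $Z_k$. So the product maps every weakly null sequence into $Z_{n+1}=\{0\}$. By reflexivity it is compact.

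For quotients, apply Lemma \ref{factor} to the composition of $S_j$ with the quotient map $\X\to Y_{j-1}$. It shows that $S_j^*$ maps sequences in $Z_k^\perp$ to sequences in $Z_{k-1}^\perp$. Since $Z_{n+1}^\perp=Z^*$ and $Z_0^\perp=\{0\}$, the adjoint of the product is compact.
\end{proof}

\begin{prp}\label{compl}
\begin{enumerate}
\item[(i)] Every infinite dimensional subspace or quotient of $\X$ contains a complemented copy of a block subspace.
\item[(ii)] Every infinite dimensional subspace of $\X$ or $\X^*$ has an infinite dimensional subspace that is complemented in the whole space.
\item[(iii)] If $S\in\cS(\X)$, then $S^*\in\cS(\X^*)$.
\end{enumerate}
\end{prp}

\begin{proof}
In a subspace $Y$ take a normalized weakly null sequence $(y_i)$. If its level is $k$, choose $\phi\in Z_k^\perp$ with $\phi(y)=1$. Lemma \ref{factor}, applied to the inclusion, gives a projection of $\X$ onto a copy of a block subspace inside $Y$.

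For a quotient map $Q:\X\to\X/N$, take a normalized weakly null sequence $(\phi_i)$ in $N^\perp$. Let $k$ be least with $\phi\in Z_k^\perp$. Then $k\ge1$, and $\phi(y)=1$ for some $y\in Z_{k-1}$. Apply Lemma \ref{factor} to $Q$. Now $QR$ projects $\X/N$ onto a copy of $E$. Also $RQ$ is a projection on $\X$ of infinite rank that vanishes on $N$, so its adjoint has range in $N^\perp$. Every subspace of $\X^*$ has the form $N^\perp$, so (i) and (ii) follow.

Part (iii) is R. J. Whitley's consequence of (ii) \cite{W}. If $S^*$ is an isomorphism on an infinite dimensional $V$, then $S^*V$ contains an infinite dimensional subspace $V_1$ complemented in $\X^*$. The identity of $V_1$ factors through $S^*$. Hence that of $V_1^*$ factors through $S$, and $S$ is not strictly singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The geometric assertions are in Proposition \ref{wh}. The subspaces and quotients of $\X^*$ are the duals of the quotients and subspaces of $\X$. So (ii) follows in all cases from Theorem \ref{products}.

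Let $Y$ be an infinite dimensional subspace or quotient of $\X$. By Proposition \ref{compl} there are a block subspace $E$ and operators $J:E\to Y$ and $P:Y\to E$ with $PJ=\mathrm{Id}_E$. Split the basis of $E$ into $n+1$ infinite sets and apply Proposition \ref{levels} to their spans. We obtain block sequences $(y_i^k)_i$ of level $k$, for $1\le k\le n+1$, with all supports pairwise disjoint. Let $(\phi_i^k)_i$ be the functionals of Remark \ref{biorth}.

By Proposition \ref{diag} there is an infinite $M$ with the following properties. The system $(y_i^k,\phi_i^k)$, $i\in M$, $k\le n+1$, is seminormalized and biorthogonal. The operators
\[
\Pi=\sum_{k=1}^{n+1}\sum_{i\in M}\phi_i^k\otimes y_i^k:\X\to E,\qquad A_a=\sum_{k=1}^n\sum_{i\in M}a_i\,\phi_i^k\otimes y_i^{k+1}:\X\to\X
\]
are bounded, and $a\mapsto A_a$ is a bounded map from $\ell_\infty(M)$ into $\cS(\X)$.

Put $S_a=J\Pi A_aP\in\cS(Y)$. Then $S_aJy_i^k=a_iJy_i^{k+1}$ for $i\in M$ and $k\le n$. Since $(Jy_i^1)_{i\in M}$ is weakly null, there is $c>0$ such that
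\[
\|S_a\|\ge c\|a\|_\infty,\qquad\operatorname{dist}(S_a,\mathcal K(Y))\ge c\operatorname{dist}(a,c_0).
\]
Also $S_a$ is compact for $a\in c_0$. This proves (i).

Let $a=(1,1,\dots)$ and $S=S_a$. Since $\Pi A_a=A_a$, we have $S^m=J\Pi A_a^mP$ for $m\ge1$. Thus $S^{n+1}=0$, while $S^nJy_i^1=Jy_i^{n+1}$ shows that $S^n$ is not compact. This proves (iii).

Finally, each $S_a^*$ is strictly singular by Proposition \ref{compl}(iii). Taking adjoints therefore gives (i) and (iii) for $Y^*$.
\end{proof}

\subsection*{Subspaces of quotients}
It is natural to hope that Theorem \ref{main} extends to subspaces of quotients. For $\X$ it does not, because a quotient can interpolate between two levels. An analogous effect for finite block representability of $\ell_p$ was found in \cite{HT}.

\begin{prp}\label{subq}
For every $d\in\N$ there are a subspace $Y$ of a quotient of $\X$ and $S\in\cS(Y)$ such that $S^d$ is not compact.
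\end{prp}

\begin{proof}
Below, $C$ denotes constants independent of $a$, $j$ and $r$. Take a block sequence of level 1 in the unit ball, supported on the odd integers. By Remark \ref{biorth} and Lemma \ref{sums}(ii), it has a subsequence $(u_t)$ such that
\begin{equation}\label{ulower}
\|a1_F\|_2\le C\Big\|\sum_ta_tu_t\Big\|\qquad(F\in\cH).
\end{equation}
For $1\le j\le i$ put $u_{ij}=u_{4^i+j}$ and $v_{ij}=e_{2(4^i+j)}$. Let $N$ be the closed span of the vectors $u_{ij}-2^jv_{ij}$, and let $w_{ij}$ be the image of $u_{ij}$ in $\X/N$. The family $(w_{ij})$ is 1-unconditional. For $a\in c_{00}$ put
\[
\kappa_j(a)=\Big\|\sum_{i\ge j}a_iw_{ij}\Big\|=\inf_{a=a'+a''}\Big\|\sum_{i\ge j}(a_i'u_{ij}+2^ja_i''v_{ij})\Big\|.
\]
Define $\nu_r$ by \eqref{nu} with $\sigma_i=4^i$ and $\cG_r=\cS_r$. From \eqref{ulower} and $4^{-j}\cS_{2j}W\subset W$ we get
\begin{equation}\label{klower}
\nu_{2j}(a1_{[j,\infty)})\le C\kappa_j(a).
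\end{equation}
Since $2(4^i+j)\le4^{i+1}$, Lemma \ref{basis} and the argument for \eqref{shift} give
\begin{equation}\label{vupper}
\Big\|\sum_{i\ge j}a_iv_{ij}\Big\|^2\le\sum_{r\ge1}2^{1-r}(r+1)\nu_r(a)^2.
\end{equation}

Starting from $a1_{[j,\infty)}$, remove $4^j$ times in succession a set of coordinates on which $\nu_{2j}$ of the remaining vector is attained. Let $a'$ be the removed part and $a''$ the rest. Then $\|a'\|_2\le\nu_{2j+1}(a)$ by (F2), and so $\nu_{2j}(a'')\le2^{-j}\nu_{2j+1}(a)$. Using the upper $\ell_2$ estimate for $a'$ and \eqref{vupper} for $a''$, we obtain
\begin{equation}\label{kupper}
\kappa_j(a)^2\le C4^j\sum_{r>2j}r2^{-r}\nu_r(a)^2.
\end{equation}

Fix $0<\alpha_0<\dots<\alpha_d<1$. For $0\le m\le d$ and $i>d$ set
\[
w_i^m=\sum\big\{2^{-\alpha_mj}w_{ij}:1\le j\le i,\ j\equiv m\pmod{d+1}\big\}.
\]
These vectors are seminormalized and disjoint with respect to $(w_{ij})$. Let $Y$ be their closed span, and for $a$ supported in $(d,\infty)$ write $|a|_m=\|\sum_ia_iw_i^m\|$. Apply \eqref{klower} with the least $j\ge r/2$ congruent to $m$, and treat the coordinates below $j$ separately. This gives
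\[
\nu_r(a)\le C2^{\alpha_mr/2}|a|_m.
\]
By \eqref{kupper}, the map $V_j:\sum_ia_iw_i^m\mapsto\sum_{i\ge j}a_iw_{ij}$ has norm at most $C\sqrt j\,2^{\alpha_mj}$. Since $\kappa_j(a)\le2^j\|\sum_{i\ge j}a_iv_{ij}\|$, it is strictly singular by \eqref{vupper} and Lemma \ref{sscrit}.

For $m<d$, the series $\sum_{j\equiv m+1}2^{-\alpha_{m+1}j}V_j$ therefore converges in norm to a strictly singular operator, which sends $w_i^m$ to $w_i^{m+1}$. So $Sw_i^m=w_i^{m+1}$ for $m<d$ and $Sw_i^d=0$ define a member of $\cS(Y)$. As $S^dw_i^0=w_i^d$, the operator $S^d$ is not compact.
\end{proof}

\section*{Problems and Questions}

Proposition \ref{subq} uses the particular structure of $\X$, and we have not been able to turn it into a general obstruction.

\medskip\noindent\textbf{Problem 1.} Given $n\in\N$, is there an infinite dimensional Banach space such that (ii) and (iii) of Theorem \ref{main} hold on every infinite dimensional subspace of every quotient?

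\medskip
Theorem \ref{main} provides spaces with the dual property asked about in \cite[Problem 2(iii)]{ABM}. It does not decide that question for $\mathfrak X^n_{0,1}$ itself.

\medskip\noindent\textbf{Problem 2.} Does the analogue of Proposition \ref{diag} hold in $\mathfrak X^n_{0,1}$, with the subspaces $Z_k$ defined by the $\alpha$-indices of \cite{ABM}?

\end{document}
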